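# A short proof of asymptotic optimality in decentralized sequential multihypothesis testing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wang and Mei proved that a two-stage test built from maximin quantizers is asymptotically Bayes among all decentralized sequential tests of $M$ hypotheses, and that each maximin quantizer needs to randomize over at most $M-1$ deterministic ones. We give a short, self-contained proof for any number of sensors and any finite message alphabets. One Chernoff bound, valid for every prior, handles both stages of the test. One tangent-line inequality and one separating hyperplane give both the lower bound and the form of the quantizers. The proof also settles a case that Wang and Mei left open, and shows how to remove a positivity hypothesis.

## 1. The theorem

There are $M\ge2$ hypotheses $P_0,\dots,P_{M-1}$ and $K$ sensors. Under $P_m$, the observations $X_n^k$ are independent over times $n$ and sensors $k$, and $X_n^k$ has density $f_m^k$. As in [1], we assume only that

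$$0<\int f_m^k\log\frac{f_m^k}{f_j^k}<\infty\qquad(j\ne m).$$

The laws of a single observation therefore have the same null sets, and we may take all densities to be positive and finite.

**Quantizers.** A *quantizer* $\phi=(\phi^1,\dots,\phi^K)$ consists of measurable maps $\phi^k$ into fixed alphabets $\{0,\dots,l^k-1\}$. Omitting null cells, put

$$I(m,j;\phi)=\sum_iP_m(\phi=i)\log\frac{P_m(\phi=i)}{P_j(\phi=i)}=\sum_k I(m,j;\phi^k).$$

A *mixture* $\lambda$ is a probability distribution on finitely or countably many quantizers, its *components*. Put

$$I(m,j;\lambda)=\sum_\phi\lambda(\phi)I(m,j;\phi),\qquad I(m;\lambda)=\min_{j\ne m}I(m,j;\lambda),\qquad I(m)=\sup_\lambda I(m;\lambda).$$

Call $\lambda$ *maximin for $m$* if $I(m;\lambda)=I(m)$, and *separating* if $I(m;\lambda)>0$ for all $m$. Mixing the quantizers $(\mathbf 1\{f_m^k>f_j^k\})_k$ over all pairs $m\ne j$ gives a finite separating mixture. In particular, $I(m)>0$.

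A map $\phi^k$ is an *unambiguous likelihood quantizer* (ULQ) if there are linear combinations $h_0,\dots,h_{l^k-1}$ of $f_0^k,\dots,f_{M-1}^k$ such that, for almost every $x$, $\phi^k(x)$ is the unique maximizer of $i\mapsto h_i(x)$. We call $\phi$ a ULQ if every $\phi^k$ is one.

**Tests.** At time $n$ the fusion center receives $U_n=\phi_n(X_n)$. The quantizer $\phi_n$ may depend on the past messages and on a random seed $\xi$, independent of the hypothesis and the data. The center stops at a stopping time $N$ of $\mathcal F_n=\sigma(\xi,U_1,\dots,U_n)$ and makes an $\mathcal F_N$-measurable decision $D$. This includes private randomization at the sensors, since the center may ignore part of $\xi$. The risk is

$$R_c=\sum_m\pi_mE_m[cN+W(m,D)],$$

where $\pi_m>0$, $W(m,m)=0$, and $W(m,j)>0$ for $j\ne m$. Write $L=\log(1/c)$. All asymptotics are as $c\to0$.

**Two-stage tests.** To *run* a mixture is to draw $\phi_n$ from it afresh at each step, with the draw known to the center. Let $\mathbf P,\mathbf E$ refer to the joint law in which the true hypothesis $\theta$ is drawn from the prior. Let $p_n$ be the posterior law of $\theta$ given $(\phi_t,U_t)_{t\le n}$.

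Fix a finite separating mixture $\nu$ (a single quantizer in [1]) and finite mixtures $\lambda_0,\dots,\lambda_{M-1}$. Choose $u=u(c)\in(0,1/2)$ with $u\to0$ and $\log(1/u)=o(L)$.

1. Run $\nu$ until the first time $N_0\ge0$ at which some hypothesis $D_0$ has posterior probability at least $1-u$.
2. Run $\lambda_{D_0}$, continuing to update the same posterior, until the first time $N\ge N_0$ at which some hypothesis $D$ has posterior probability at least $1-c$. Decide $D$.

**Theorem.**

**(A)** For each $m$ there is a maximin mixture with at most $M-1$ components. Also, $I(m)$ is the supremum of $I(m;\lambda)$ over mixtures of at most $M-1$ ULQs. If the ratios $f_m^k/f_j^k$, $j\ne m$, all have atomless laws, then every component of every maximin mixture for $m$ is a ULQ.

**(B)** If a test has $P_j(D\ne j)\le\alpha$ for all $j$, where $0<\alpha<1$, then

$$E_mN\ge\frac{\log(1/\alpha)-2}{I(m)}.$$

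In particular, error probabilities $O(cL)$ force $E_mN\ge(L-\log L-O(1))/I(m)$.

**(C)** If $\lambda_0,\dots,\lambda_{M-1}$ are separating, the two-stage test satisfies

$$P_m(D\ne m)=O(c),\qquad E_mN\sim\frac L{I(m;\lambda_m)},\qquad R_c\sim cL\sum_m\frac{\pi_m}{I(m;\lambda_m)}.$$

**(D)** The infimum $R_c^*$ of the risk over all tests satisfies $R_c^*\sim cL\sum_m\pi_m/I(m)$. Hence the test in (C) is asymptotically Bayes when each $\lambda_m$ is maximin for $m$. Moreover, for any finite maximin mixtures $\lambda_m^*$, separating or not, the two-stage test with

$$u=1/L,\qquad\lambda_m=(1-L^{-1/2})\lambda_m^*+L^{-1/2}\nu$$

has risk $R_c^*+O(c\sqrt L)$.

## 2. Previous work and what is new

Parts (A), (B), (C) and (D) contain, respectively, Theorems 4.3 and 5.1, Theorem 4.2, Theorem 4.1, and Corollary 4.1 of Wang and Mei [1]. Their work builds on Chernoff's maximin designs [2], the two-stage tests of Kiefer and Sacks [3], Tsitsiklis's theory of quantizers [4], and Mei's treatment of $M=2$ [5].

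Later proofs of asymptotic optimality in controlled sensing [6, 7] assume finitely many actions and analyze policies that keep revising their guess of the true hypothesis. A recent rederivation of Chernoff's lower bound [8] is also stated for finitely many experiments. These results do not give (A) or the single-switch statement (C). The simplest complete proof I know of is therefore that of [1], together with the results it quotes.

The contribution here is a simpler proof. Each of the three appendices of [1] is replaced as follows.

| Part | Proof in [1] | Proof here |
|---|---|---|
| (A) | Theorems of [4] on compactness of the set of message laws, density of ULQs among its extreme points, and continuity of divergence; Krein–Milman; a separate lemma for binary messages | Lemmas 2 and 3 and one hyperplane in $\mathbb R^{M-1}$ |
| (B) | Wald's inequality; an occupation measure on the set of message laws; weak approximation of such measures | Wald's inequality (Lemma 4), averaged with the coefficients of that hyperplane |
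| (C) | Quoted asymptotics of multihypothesis tests; a uniformity argument for the random posterior; a ladder-height decomposition of a random-walk minimum | Lemma 1, used three times, and Lemma 4 |

Beyond elementary probability and analysis, we use two facts about $\mathbb R^d$. Disjoint nonempty convex sets can be separated by a hyperplane. A point in the convex hull of a set is a convex combination of at most $d+1$ of its points (Carathéodory), so the convex hull of a compact set is compact.

The proof also gives two improvements on [1].

- **Exact attainment by ULQs.** In [1] this is proved for binary messages, assuming that every nontrivial linear combination of the densities is nonzero almost everywhere. The authors remark that it "may not be true" for larger alphabets. Part (A) proves it for all alphabets under a weaker assumption.
- **Positivity.** Corollary 4.1 of [1] is deduced from Theorem 4.1, so it tacitly assumes that the maximin mixtures are separating. Section 6 shows that it can fail otherwise. The last assertion of (D) repairs the test and gives a rate.

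Several ingredients are classical. Lemma 1 uses Chernoff's exponential-moment method [2]; the simplification comes from applying it under the joint law, where the bound stays controlled for every prior. The reassignment in Lemma 2 is a Lloyd step, as used for divergences and impurities in [9, 10, 11]. Lexa [12] derives that step from the same tangent inequality. Lemma 3 uses the familiar lexicographic description of limits of half-spaces. Lemma 4 is a form of Wald's bound [13]. The game-theoretic view of $I(m)$ comes from [2], the Carathéodory count from [1], and the idea of occasional exploration from [2, 6].

## 3. One bound for both stages

When a finite mixture $\lambda$ is run, the pairs $y=(\phi,i)$ seen by the center are i.i.d. under $P_m$, with law $g_m(y)=\lambda(\phi)P_m(\phi=i)$. The laws $g_m$ have a common finite support. For $0<s\le1/2$, put

$$J_s(m;\lambda)=\min_{j\ne m}\frac1s\Big(1-\sum_yg_m(y)^{1-s}g_j(y)^s\Big).$$

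Each expression in the minimum is linear in $\lambda$, and is nonnegative by the AM–GM inequality. For fixed $\lambda$, Taylor expansion of the finite sum at $s=0$ gives

$$J_s(m;\lambda)=I(m;\lambda)+O(s).\tag{1}$$

**Lemma 1.** Let $0<\varepsilon<1$. Start from any prior $p$, run $\lambda$, and let $T\ge0$ be the first time at which some posterior probability is at least $1-\varepsilon$. If $J=J_s(m;\lambda)>0$, then

$$\mathbf E[T;\theta=m]\le1+\frac{p(m)\log(1/\varepsilon)+M\sqrt{p(m)}/s}{J}.$$

*Proof.* For a string $y_1,\dots,y_n$, put $a_j=p(j)\prod_tg_j(y_t)$. If $T>n$ on this string, then $\varepsilon a_m\le\sum_{j\ne m}a_j$. Since $x\mapsto x^s$ is subadditive,

$$a_m\le\varepsilon^{-s}\sum_{j\ne m}a_m^{1-s}a_j^s.$$

Sum over strings and use $p(m)^{1-s}p(j)^s\le\sqrt{p(m)}$ to get

$$\mathbf P(T>n,\theta=m)\le M\sqrt{p(m)}\,\varepsilon^{-s}(1-sJ)^n.$$

Now sum over $n\ge0$. Bound the first $n_*=\lceil\log(1/\varepsilon)/J\rceil$ probabilities by $p(m)$. Since $\varepsilon^{-s}(1-sJ)^{n_*}\le1$, the rest sum to at most $M\sqrt{p(m)}/(sJ)$. ∎

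Apply Lemma 1 to the first stage. Then apply it to the second-stage length $T=N-N_0$, conditionally on the first-stage history, so that the prior is $p_{N_0}$. We have $p_{N_0}(m)\le u$ on $\{D_0\ne m\}$, and $\mathbf E\,p_{N_0}(m)=\pi_m$. Provided the denominators are positive for every $m$, we obtain

$$\pi_mE_mN_0\le1+\frac{\log(1/u)+M/s}{J_s(m;\nu)},\tag{2}$$

$$\pi_mE_m[T;D_0\ne m]\le1+\frac{uL+M\sqrt u/s}{\min_dJ_s(m;\lambda_d)},\tag{3}$$

$$\pi_mE_m[T;D_0=m]\le1+\frac{\pi_mL+M/s}{J_s(m;\lambda_m)}.\tag{4}$$

In particular both stages end almost surely, and the stopping rule gives

$$\pi_mP_m(D\ne m)\le\mathbf P(D\ne\theta)=\mathbf E[1-p_N(D)]\le c.\tag{5}$$

## 4. Maximin quantizers

The inequality $\log t\le t-1$ at $t=rb/a$ gives the *tangent inequality*

$$a\log\frac ab\ge(1+\log r)a-rb\qquad(a,b,r>0),\tag{6}$$

with equality exactly when $a=rb$. This remains true for $a=b=0$ if the left side is read as $0$.

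For a set $A$ of observations at one sensor, (6) implies

$$P_m(A)-P_j(A)\le P_m(A)\log\frac{P_m(A)}{P_j(A)}\le\int_Af_m\log\frac{f_m}{f_j}.\tag{7}$$

For the left inequality, take $r=1$. For the right, integrate (6) over $A$ with $a=f_m$, $b=f_j$ and $r=P_m(A)/P_j(A)$. Summing (7) over cells and sensors shows that all the numbers $I(m,j;\phi)$ lie in a fixed bounded interval $[0,B]$.

Fix $m$, and write $V(\phi)=(I(m,j;\phi))_{j\ne m}\in\mathbb R^{M-1}$. This vector is a sum over sensors, so it suffices to prove the next two lemmas for one sensor, with alphabet $\{0,\dots,l-1\}$.

**Lemma 2.** Let $(w_j)_{j\ne m}$ be a probability vector, and put $F=w\cdot V$. The supremum of $F$ over all quantizers equals its supremum over ULQs. Under the atomlessness assumption in (A), every maximizer of $F$ is a ULQ.

*Proof.* Given $\phi$, put $r_{ij}=P_m(\phi=i)/P_j(\phi=i)$, with $r_{ij}=1$ for null cells. Define

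$$h_i=\sum_{j\ne m}w_j\big[(1+\log r_{ij})f_m-r_{ij}f_j\big].$$

Applying (6) to the cell probabilities of any quantizer $\psi$ gives

$$F(\psi)\ge\int h_{\psi(x)}(x).\tag{8}$$

Equality holds exactly when

$$P_m(\psi=i)=r_{ij}P_j(\psi=i)\quad\text{for all $i$ and all $j$ with }w_j>0.\tag{9}$$

In particular it holds for $\psi=\phi$, so $F(\phi)\le\int\max_ih_i$.

For $t>0$, let $\psi_t(x)$ maximize $h_i(x)+t\,i\,f_m(x)$ over $i$. A tie between $i\ne i'$ means that $(h_i-h_{i'})/f_m=t(i'-i)$. A real random variable has at most countably many atoms, so $\psi_t$ is a ULQ for all but countably many $t$. By (8),

$$F(\psi_t)\ge\int\max_ih_i-tl\ge F(\phi)-tl.$$

This proves the first assertion.

Now suppose that $\phi$ maximizes $F$. Call $\psi$ *greedy* if $h_{\psi(x)}(x)=\max_ih_i(x)$ almost everywhere. For greedy $\psi$,

$$F(\psi)\ge\int\max_ih_i\ge\int h_{\phi(x)}(x)=F(\phi)\ge F(\psi).$$

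Hence $\phi$ is greedy, and every greedy $\psi$ satisfies (9).

Let $G$ be the set where two given labels $i\ne i'$ both attain the maximum, and fix $j$ with $w_j>0$. For measurable $A\subseteq G$, redefine $\phi$ on $A$ first as $i$ and then as $i'$. Both quantizers are greedy. Subtracting their equations (9) gives $P_m(A)=r_{ij}P_j(A)$. Thus $f_m/f_j=r_{ij}$ almost everywhere on $G$. By atomlessness $G$ is null, so $\phi$ is a ULQ. ∎

**Lemma 3.** Every sequence of ULQs $\psi_n$ has a subsequence along which $V(\psi_n)\to V(\phi)$ for some quantizer $\phi$.

*Proof.* Any sequence of linear functionals on a finite-dimensional space has a subsequence along which the sign at each point is eventually constant. To see this, use induction on the dimension. If infinitely many of the functionals are zero, take those. Otherwise normalize them and pass to a subsequence converging to a nonzero functional. The signs stabilize outside its kernel, and the induction hypothesis applies on the kernel.

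Outside a single null set, each $\psi_n(x)$ is determined by the signs of the $\binom l2$ differences of its defining forms. These differences are linear functionals of $(f_0(x),\dots,f_{M-1}(x))$. Hence a subsequence converges almost everywhere to a quantizer $\phi$.

By dominated convergence, the cell probabilities converge. The term of $I(m,j;\psi_n)$ belonging to a cell therefore converges to the corresponding term for $\phi$ if the limiting cell is not null. If it is null, both bounds in (7) tend to zero, again by dominated convergence. ∎

**Proof of (A).** Let $S$ be the closure of $\{V(\psi):\psi\text{ is a ULQ}\}$. It is compact, and by Lemma 3 each of its points is $V(\phi)$ for some quantizer $\phi$. Let $x^*$ maximize $\min_jx_j$ over $\operatorname{conv}S$, and call the maximum $v$.

The convex sets $\operatorname{conv}S$ and $\{y:\min_jy_j>v\}$ are disjoint. So there is $w\ne0$ with $w\cdot x\le w\cdot y$ for all $x$ in the first and $y$ in the second. Letting $y_j\to\infty$ shows that $w_j\ge0$. Normalize $\sum_jw_j=1$ and let $y\to(v,\dots,v)$ to get $w\cdot x\le v$ on $S$. By Lemma 2,

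$$\sum_{j\ne m}w_jI(m,j;\phi)\le v\qquad\text{for every quantizer }\phi.\tag{10}$$

Consequently every mixture satisfies

$$I(m;\lambda)\le\sum_\phi\lambda(\phi)\,w\cdot V(\phi)\le v.\tag{11}$$

Since $w\cdot x^*\ge v$, the point $x^*$ is a convex combination of points of $S$ lying in the hyperplane $w\cdot x=v$. That hyperplane has dimension $M-2$, so at most $M-1$ points suffice. The corresponding mixture has $I(m;\lambda)=v$. Thus $v=I(m)$, and this mixture is maximin.

Approximating these points of $S$ by ULQs proves the second assertion. Finally, any maximin mixture gives equality in (11). Each of its components therefore maximizes $w\cdot V$, and Lemma 2 gives the third assertion. ∎

## 5. The lower bound and asymptotic optimality

**Lemma 4.** Let $j\ne m$ and $0<\alpha<1$. If a test has $E_mN<\infty$, $P_m(D\ne m)\le\alpha$ and $P_j(D=m)\le\alpha$, then

$$E_m\sum_{n=1}^NI(m,j;\phi_n)\ge\log(1/\alpha)-2.$$

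*Proof.* Let $z_n$ be the log-likelihood ratio of $U_n$, for $m$ against $j$, given $\mathcal F_{n-1}$. Then

$$E_m[z_n\mid\mathcal F_{n-1}]=I(m,j;\phi_n),\qquad E_m[e^{-z_n}\mid\mathcal F_{n-1}]=1.$$

Since $|z|\le z+2e^{-z}$ and $\{N\ge n\}\in\mathcal F_{n-1}$, we have $E_m\sum_{n\le N}|z_n|\le(B+2)E_mN<\infty$. By Fubini's theorem, the left side of the lemma equals $E_mZ$, where $Z=\sum_{n\le N}z_n$.

Changing measure on each event $\{N=n\}$ gives $E_m[e^{-Z};A]\le P_j(A)$ for $A\in\mathcal F_N$. Apply (6) with $a=1$ and $b=e^{-Z}$, taking $r=1/\alpha$ on $\{D=m\}$ and $r=1$ elsewhere. This gives

$$E_mZ\ge1+(1-\alpha)\log\frac1\alpha-\frac{P_j(D=m)}\alpha-1\ge\log\frac1\alpha-2.\qquad∎$$

**Proof of (B).** We may assume $E_mN<\infty$. Average Lemma 4 over $j$ with the weights $w_j$, and apply (10) with $v=I(m)$. ∎

**Proof of (C).** The error bound is (5). Take $s=L^{-1/2}$. By (1), the denominators in (2)–(4) tend to positive limits. The bounds (2) and (3) are therefore $o(L)$, and adding (4) gives

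$$E_mN\le\frac L{I(m;\lambda_m)}+o(L).$$

For the reverse inequality, choose $j$ with $I(m,j;\lambda_m)=I(m;\lambda_m)$. Each $\phi_n$ is a fresh draw. So, given the earlier draws and messages, $I(m,j;\phi_n)$ has mean $I(m;\lambda_m)$ at second-stage steps with $D_0=m$. At all other steps it is at most $B$. Lemma 4 with $\alpha=c/\min_d\pi_d$ now gives

$$L-O(1)\le I(m;\lambda_m)E_mN+B\big(E_mN_0+E_m[T;D_0\ne m]\big).$$

The last term is $o(L)$. This proves the formula for $E_mN$, and the formula for $R_c$ follows. ∎

**Proof of (D).** Put $\Gamma=\sum_m\pi_m/I(m)$ and $s=L^{-1/2}$, and consider the test displayed in (D). It exists by (A). The linearity and nonnegativity noted before (1) give

$$J_s(m;\lambda_d)\ge sJ_s(m;\nu),\qquad J_s(m;\lambda_m)\ge(1-s)J_s(m;\lambda_m^*)=I(m)+O(s).$$

With $u=1/L$, the bounds (2) and (3) are $O(\sqrt L)$, and (4) is at most $\pi_mL/I(m)+O(\sqrt L)$. Together with (5), this shows that the test has risk at most $c\Gamma L+O(c\sqrt L)$.

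Any test with no larger risk has error probabilities at most $CcL$, where $C$ depends on neither the test nor $c$. By (B), its risk is at least $c\Gamma(L-\log L-O(1))$. Hence

$$c\Gamma\big(L-\log L-O(1)\big)\le R_c^*\le R_c\le c\Gamma L+O(c\sqrt L).$$

Together with (C), this proves (D) and completes the proof of the theorem. ∎

## 6. Complements

### The variants considered in [1]

*Composite hypotheses and loss-based stopping.* Partition the states into at least two classes, and write $[m]$ for the class of $m$. Decisions are now classes, and the loss is zero exactly for the correct class. The first stage is unchanged. The second stage stops when some decision has posterior expected loss at most $c$, and takes that decision. Singleton classes give the alternative stopping rule of [1, §III].

In $I(m;\lambda)$, $V$ and the second-stage $J_s$, let $j$ range over the states outside $[m]$. Let $W_-$ and $W_+$ be the smallest and largest positive losses. Then (5) holds with $c/W_-$ in place of $c$. Before stopping, $\sum_{j\notin[m]}p_n(j)>c/W_+$. This is all that the proof of Lemma 1 needs, with $\varepsilon=c/W_+$. In Lemma 4, replace $\{D=m\}$ by $\{D=[m]\}$. The rest of the proof is unchanged.

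*Block designs.* Suppose that a fixed mixture with rational weights is implemented by a deterministic schedule of period $b$. In Lemma 1, the sum over strings factors over time, and each factor is at most $1$. By AM–GM, each full period contributes at most $(1-sJ)^b$. The bound in the lemma thus increases by at most $b$. In the lower bound in (C), an incomplete period contributes at most $bB$. So (C) still holds.

### Unmodified maximin quantizers can have infinite risk

Take one sensor, binary messages, the uniform prior, and these laws on $\{1,2,3\}$:

$$f_0=(0.8,\,0.1,\,0.1),\qquad f_1=(0.1,\,0.5,\,0.4),\qquad f_2=(0.1,\,0.4,\,0.5).$$

Up to relabeling, the nonconstant quantizers are $\mathbf 1\{X=x\}$. For $x=1$, both divergences $I(0,j;\cdot)$ equal $0.8\log8+0.2\log(2/9)>1$. For $x=2,3$, both are less than $\log2$. So the only maximin choice for $m=0$ is $\mathbf 1\{X=1\}$, up to relabeling. It has the same law under $P_1$ and $P_2$.

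Use the separating quantizer $\mathbf 1\{X=2\}$ in the first stage. Condition on the positive-probability history $H$ in which all first-stage messages are $0$. After $n$ such messages the posterior is proportional to $(0.9^n,0.5^n,0.6^n)$. Hence $D_0=0$ and $N_0=O(\log(1/u))=o(L)$. For small $c$, both $p_{N_0}(1)$ and $p_{N_0}(2)$ therefore exceed $c$.

In the second stage the ratio $p_n(1)/p_n(2)$ never changes, so neither probability can reach $1-c$. The test can stop only with $D=0$. It follows that

$$\mathbf P(N<\infty,\theta=1\mid H)\le c<\mathbf P(\theta=1\mid H).$$

Thus $N=\infty$ with positive probability, and $R_c=\infty$ for all small $c$. The optimality statement needs either a positivity hypothesis, as in (C), or a modified test, as in (D).
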